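# Oriented Hamiltonian paths at the cost of sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many arcs of a tournament must be probed in order to find a Hamiltonian path with a prescribed orientation, a problem that goes back to Hell and Rosenfeld (1983). The best general bound was Havet's $O(n^2)$. We show that if the maximal directed subpaths have lengths $b_1,\dots,b_k$, then $\sum_i \log_2(b_i!)+O(n)$ probes suffice. For every orientation, this is optimal up to the linear term, even for randomised algorithms on transitive tournaments. The same bound holds for every non-directed Hamiltonian cycle. In particular, all of these paths and cycles can be found in time $O(n\log n)$, and in parallel time $O(\log n)$ with $O(n)$ processors.

## 1 Introduction

A tournament records the winner of a contest between each pair of $n$ alternatives. However cyclic the results may be, the alternatives can be lined up so that each beats the next (Rédei, 1934). Finding such a directed Hamiltonian path does not require holding every contest. A sorting algorithm finds one after *probing* $O(n\log n)$ pairs.

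Other patterns of wins and losses can be realised as well. Prescribe, for each two consecutive places in the line, which occupant must beat the other. If $n\ge 8$, then every tournament realises every such prescription (Havet and Thomassé, 2000). How many probes does it take to find a realisation?

Hell and Rosenfeld (1983) observed that the answer depends on the orientation. It is of order $n\log n$ for the directed path, but only of order $n$ for the *antidirected* path, whose arcs alternate in direction. For an arbitrary orientation, the best bound that we know of is quadratic (Havet, 2000a), which is the cost of probing the whole tournament.

We determine the answer for every orientation, up to an additive $O(n)$. Split the path into its maximal directed subpaths, called *blocks*, of lengths $b_1,\dots,b_k$. In a transitive tournament, the vertices of each block must be sorted, and this takes $\sum_i\log_2(b_i!)$ probes. Our main result is that a linear number of further probes suffices in *every* tournament. The same is true of Hamiltonian cycles, for every orientation except the directed one.

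The proof exhibits an algorithm, which we call *sort-and-splice*. It hands each long block an almost arbitrary set of vertices and sorts these sets separately. The resulting paths need not fit together, since an arc joining two of their ends may point the wrong way. We accept the arc as it is, and let the point at which the path turns move by a place or two. This leaves some blocks too short. To repair them, we keep back a few vertices that are guaranteed to be insertable into *either* neighbouring block.

We then show that a linear surcharge for intransitivity cannot be avoided. We also show that the algorithm needs only two rounds of probes besides those spent on sorting, which yields a fast parallel algorithm for all orientations.

### 1.1 Related literature

The existence question was raised by Rosenfeld (1972, 1974), following work of Grünbaum (1971) on antidirected paths. Thomason (1986) proved that every sufficiently large tournament contains every oriented Hamiltonian path and every non-directed Hamiltonian cycle. For paths, $n\ge8$ suffices (Havet and Thomassé, 2000; see also Bou Hanna, 2020). For cycles, Havet (2000b) lowered the threshold to $68$, and El Zein (2022) to $9$. Our argument uses none of these results, so it also gives a short proof of Thomason's theorem.

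On the algorithmic side, Hell and Rosenfeld (1983) treated special families of orientations, and Havet (2000a) gave an $O(n^2)$ algorithm for all oriented paths. Fast parallel algorithms are known for directed paths (Soroker, 1988; Bar-Noy and Naor, 1990) and for antidirected paths and cycles (Bampis, Manoussakis and Milis, 1995). When the tournament is promised to be transitive, our problem is an instance of *partial order production*, whose complexity is governed by the information bound (Yao, 1989; Cardinal et al., 2010). Those algorithms infer arcs by transitivity, which is not available here.

We need directed Hamiltonian paths along which certain prescribed arcs point forward. This can be arranged for any acyclic set of arcs, as follows from the correspondence with minimal feedback arc sets of Bar-Noy and Naor (1990), or from the analysis of insertion sort by Curello and Sinander (2023, Theorem 1). Lemma 1 below contains the case that we use. Embedding parts of a path in transitive subtournaments is an old device in this area. Reserving a small structure that can swallow arbitrary vertices is the *absorbing* technique (see Rödl, Ruciński and Szemerédi, 2006).

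### 1.2 Roadmap

We give two examples in §2. In §3, we set out the model and the lower bound. In §4, we define sort-and-splice and prove that it meets this bound up to a linear term (Theorem 1). In §5, we show that the linear term is needed (Proposition 1), study adaptivity (Theorem 2) and count copies (Corollary 2). We give an extension in §6. Proofs omitted from the text are in the appendices.

## 2 Two examples

The first example shows the repair step in its simplest form.

**Example 1 (two blocks).** Suppose that we seek two directed paths, of lengths $a$ and $b$, that end at a common vertex and are otherwise disjoint. Thus $n=a+b+1$. Set one vertex $w$ aside, and split the rest into sets of sizes $a$ and $b$. Find a directed Hamiltonian path in each set, and let $e$ and $f$ be their last vertices.

If $e$ beats $f$, then $f$ can serve as the common vertex, and the second path is one vertex short. If $f$ beats $e$, then $e$ can serve, and the first path is one vertex short. So we are done if $w$ can be inserted into either path without changing its last vertex. This is ensured if each path visits a vertex that beats $w$ before a vertex that $w$ beats.

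The second example shows why one orientation must be excluded.

**Example 2 (the directed cycle).** Take two strongly connected tournaments $A$ and $B$ on $n/2$ vertices each. Direct every arc between them from $A$ to $B$, with one hidden exception. The result is strongly connected, so it has a directed Hamiltonian cycle (Camion, 1959). Every such cycle uses the hidden arc, so finding one takes $\Omega(n^2)$ probes.

## 3 Environment

Logarithms are to base $2$. Implied constants are absolute unless stated otherwise.

### 3.1 Probes

There is an unknown tournament $T$ on a known set of $n$ vertices. We write $x\to y$, and say that $x$ *beats* $y$, if the arc between them points to $y$. A *probe* reveals the direction of one arc, and takes unit time.

A set of vertices is *transitive* if it can be listed from top to bottom so that each vertex beats all those below it. Any acyclic oriented graph embeds in a transitive set of the same size, by listing its vertices in a topological order.

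### 3.2 Patterns

A *pattern* $H$ is an orientation of the $n$-vertex path, or an orientation of the $n$-vertex cycle that is not a directed cycle. A *copy* of an oriented graph is an injection of its vertices into $T$ that maps arcs to arcs.

A *block* of $H$ is a maximal directed subpath, and its *length* is its number of arcs. A *turn* is a vertex of in-degree two (a *sink*) or of out-degree two (a *source*). Sinks and sources alternate along $H$. If the blocks have lengths $b_1,\dots,b_k$, we write
$$B(H)=\sum_{i=1}^k\log(b_i!).$$

Let $q(H)$ be the least worst-case number of probes with which a deterministic algorithm can find a copy of $H$. Let $q_{\mathrm{tr}}(H)$ be the same quantity under the promise that $T$ is transitive.

### 3.3 The information bound

The following is the usual counting bound for sorting.

**Observation 1.** Suppose that a possibly randomised algorithm makes at most $q$ probes, and finds a copy of $H$ with probability at least $1/2$ in every transitive tournament. Then $q\ge\max\{B(H),\lfloor n/2\rfloor\}-1$.

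*Proof.* Let $T$ be a uniformly random transitive tournament. Traverse $H$, and delete from each block the vertex that is met last. This leaves disjoint directed paths with $b_1,\dots,b_k$ vertices. A fixed bijection from $V(H)$ to $V(T)$ is therefore a copy with probability at most $2^{-B(H)}$. Since $H$ has $\lfloor n/2\rfloor$ disjoint arcs, this probability is also at most $2^{-\lfloor n/2\rfloor}$. Once its random choices are fixed, the algorithm has at most $2^q$ possible outputs. A union bound completes the proof. ∎

## 4 An optimal algorithm

We first collect four tools (§4.1–§4.2), then define sort-and-splice and analyse it (§4.3).

It is enough to treat cycles. Given a path, join its ends by an arc, directed so that the resulting cycle is not a directed one. At worst, the new arc fuses blocks of lengths $b$ and $b'$ into one of length $b+b'+1$. This raises $B(H)$ by at most $n+\log n$. So for the rest of this section, let $H$ be a cycle with vertices $h_1,\dots,h_n$, indexed modulo $n$.

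### 4.1 Insertion and absorption

The first lemma is standard.

**Lemma 1.**

(a) Two disjoint directed paths with $m$ vertices in total can be merged, using fewer than $m$ probes, into a directed path that contains each as a subsequence.

(b) Suppose that a directed path visits $x$ before $y$, and that $x\to v\to y$ for a vertex $v$ not on the path. Then $v$ can be inserted into the path between $x$ and $y$, by probing only pairs that contain $v$.

*Proof.* (a) Repeatedly compare the first remaining vertices of the two paths, and move the winner to the output. When one path is exhausted, append the rest of the other. Each vertex of the output is followed either by its successor on its own path or by the vertex that it has just beaten.

(b) Let $w$ be the first vertex after $x$ that $v$ beats. It comes no later than $y$, and its predecessor beats $v$. Insert $v$ just before $w$. ∎

By part (a), merge sort finds a directed Hamiltonian path on any $b$ vertices with at most $b\lceil\log b\rceil\le\log(b!)+3b$ probes.

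Next, small transitive sets are cheap to find, provided that a constant fraction of the vertices may be left over.

**Lemma 2.** Fix an integer $M\ge2$, and let $n$ be sufficiently large. Let $s_1,\dots,s_r\le M$ be positive integers whose sum is at most $(1-1/M)n$. Then disjoint transitive sets of sizes $s_1,\dots,s_r$ can be found with $O(n)$ non-adaptive probes and in time $O(n)$. The implied constants depend only on $M$.

The proof is in appendix A.

Finally, a transitive set that hosts a path with short blocks can take in a few arbitrary vertices while the ends of the path stay fixed. Call a vertex of a transitive set *central* if at least $600$ vertices of the set lie above it and at least $600$ lie below it.

**Lemma 3.** Let $Z$ be a transitive set with at least $1229$ vertices, and let $f,e$ be distinct central vertices of $Z$. Let $Y$ be any set of at most nine vertices outside $Z$. Let $P$ be an oriented path with $|Z|+|Y|$ vertices, all of whose blocks have length at most $15$. Then $Z\cup Y$ contains a copy of $P$ that starts at $f$ and ends at $e$.

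The proof is in appendix B.

### 4.2 Pieces and joints

Assume that $n\ge1300$. We partition the vertices of $H$ into subpaths that are alternately *pieces* and *joints*.

Call a block *long* if its length is at least $16$. The interior of each long block is a *straight piece*. Deleting the straight pieces leaves subpaths, which we call *stretches*. Each stretch begins and ends at a turn, and may be a single vertex. If there is no long block, we regard all of $H$ as one stretch that begins and ends at the same turn.

Consider a stretch with $\ell$ arcs.

- If $\ell<1300$, then the whole stretch is a joint.
- If $\ell\ge1300$, then mark both of its ends. For each integer $i$ with $1\le i<\lfloor\ell/1300\rfloor$, also mark the first turn at distance at least $1300i$ from its beginning. Each marked vertex is a joint, and the subpath strictly between two consecutive marks is a *zigzag piece*.

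Consecutive turns in a stretch are at most $15$ apart. So the partition has the following properties.

1. Each straight piece has at least $15$ vertices.
2. Each zigzag piece has between $1284$ and $2599$ vertices.
3. Each joint has at most $1300$ vertices, and begins and ends at a turn.
4. A joint with more than one vertex has a straight piece on each side.

The next lemma connects two arbitrary vertices across a joint. The price is that we cannot dictate exactly which places they occupy.

**Lemma 4.** Let $h_s\cdots h_t$ be a joint with $j$ vertices, and let $S$ be a transitive set with $j+6$ vertices. Let $e,f$ be distinct vertices outside $S$. If $j=2$, let $f'$ be a third such vertex. With $O(1)$ probes, one can find a copy of a subpath $h_\lambda\cdots h_\rho$, where $\rho\in\{t,t+1\}$, of one of the following two kinds.

(i) We have $\lambda\in\{s-1,s\}$. The copy starts at $e$ and ends at $f$, and its other vertices lie in $S$.

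(ii) We have $j=2$ and $\lambda=s-2$. The copy starts with $e,f$ and ends at $f'$, and its other vertices lie in $S$.

Every probed pair other than $\{e,f\}$ contains a vertex of $S$.

The proof is in appendix C. We call this copy a *splice*.

### 4.3 Sort-and-splice

We write $|Q|$ for the number of vertices of a subpath $Q$.

**Sort-and-splice.**

**Step 1: allocate.** Partition $V(T)$ into a set $V_Q$ of size $|Q|-6$ for each piece $Q$, and a *stock* $S_J$ of size $|J|+6$ for each joint $J$. These sizes sum to $n$, because there are as many pieces as joints. Use Lemma 2 to arrange the following.

- Each stock is transitive.
- For each end of a straight piece $Q$, the set $V_Q$ contains four *guards*. Together with the stock at that end, they form a transitive set in which two guards lie above the stock and two lie below it.
- For each zigzag piece $Q$, the set $V_Q$ contains a transitive set $Z_Q$ of size $|Q|-7$.

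The remaining vertices are *fillers*, and are allocated arbitrarily. A straight piece has $|Q|-14$ of them, and a zigzag piece has one.

**Step 2: sort.** For each straight piece $Q$, find a directed Hamiltonian path on its fillers by merge sort. Each of its two sets of guards forms a directed path. Merge both in, using Lemma 1(a).

Lay the resulting path along $Q$, in the direction of the block. Let $f_Q$, $f'_Q$ and $e_Q$ be its first, second and last vertices in the order $h_1,h_2,\dots$ of $H$.

For each zigzag piece $Q$, let $f_Q$ and $e_Q$ be two distinct central vertices of $Z_Q$.

**Step 3: splice.** Consider each joint $J=h_s\cdots h_t$, preceded by a piece $Q$ and followed by a piece $R$ (possibly $Q=R$). Apply Lemma 4 with $S=S_J$, $e=e_Q$, $f=f_R$ and, if needed, $f'=f'_R$.

If the splice is of kind (i), set $\varepsilon=0$. If it is of kind (ii), set $\varepsilon=1$ and delete $f_R$ from the path of $R$. Of the unused vertices of the stock, give
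$$3+\lambda-(s-1)\ \text{ to } Q\qquad\text{and}\qquad 3+(t+1)-\rho+\varepsilon\ \text{ to } R. \tag{1}$$

**Step 4: repair.** In each straight piece, insert the vertices received using Lemma 1(b). In each zigzag piece, absorb the vertices received and the filler using Lemma 3.

**Theorem 1.** There is a constant $n_0$ with the following property. For every pattern $H$ and every tournament on $n\ge n_0$ vertices, sort-and-splice finds a copy of $H$. It makes at most $B(H)+O(n)$ probes, and runs in time $O(n+B(H))$.

*Proof.* We first check that step 1 is possible. Each joint needs one transitive set, holding its stock and at most eight guards, so of size at most $1314$. Each zigzag piece needs one of size at most $2592$. If there are $p$ pieces, then these sets have at most $3906p$ vertices in total, while there are at least $p$ fillers. So Lemma 2 applies with $M=4000$.

Next we check that step 3 distributes each stock exactly. Both numbers in (1) are positive. The splice uses $\rho-\lambda-1-\varepsilon$ vertices of the stock. Adding the two numbers in (1) to this gives $t-s+7=|J|+6$, as required.

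Now fix a piece $Q=h_a\cdots h_b$. Let the preceding splice end at place $\rho$, with parameter $\varepsilon$, and let the following splice start at place $\lambda$. After step 3, the number of vertices held by $Q$ is
$$(b-a+1-6-\varepsilon)+(3+a-\rho+\varepsilon)+(3+\lambda-b)=\lambda-\rho+1 .$$
We must show that step 4 arranges them into a copy of $h_\rho\cdots h_\lambda$ whose ends agree with the two splices.

Suppose that $Q$ is straight. Since $\rho\ge a-1$ and $\lambda\le b+1$, the subpath $h_\rho\cdots h_\lambda$ lies within one block. So we need only insert the vertices received without changing the ends of the path. Let $v$ be one of them. The four guards that $Q$ holds for the stock of $v$ occur along the directed path in their transitive order $g_1,g_2,g_3,g_4$. Neither $g_2$ nor $g_3$ was an end of the path, so neither was deleted in step 3. Since $g_2\to v\to g_3$, Lemma 1(b) inserts $v$ between them. This changes neither the ends nor the relative order of the other vertices, so it can be repeated for every $v$.

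Suppose instead that $Q$ is a zigzag piece. The adjacent joints are single vertices, so both splices are of kind (i). By (1), $Q$ receives at most four vertices from each side. With the filler, this makes at most nine vertices outside $Z_Q$. We have $|Z_Q|\ge1277$. The subpath $h_\rho\cdots h_\lambda$ lies within a stretch, so its blocks have length at most $15$. Lemma 3 therefore gives a copy from $f_Q$ to $e_Q$.

These copies and the splices share only their ends, and together they cover every arc of $H$. So they form a copy of $H$.

It remains to count. Step 1 costs $O(n)$ probes and time. Each joint and each zigzag piece has bounded size, and so costs $O(1)$, by exhaustive search if need be. A straight piece in a block of length $b$ costs at most $\log(b!)+3b$ probes for merge sort. It costs $O(b)$ more for the two further merges and the at most nine insertions. The time spent on it is $O(b+\log(b!))$. Summing gives the theorem. ∎

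Together with Observation 1, this determines the complexity of every pattern.

**Corollary 1.** For every pattern $H$ with $n\ge n_0$ vertices, we have $q(H)=B(H)+O(n)$ and $q(H)=\Theta(n+B(H))$. In particular, a copy of $H$ can be found in time $O(n\log n)$.

Tournaments with fewer than $n_0$ vertices can be searched exhaustively in constant time. So the same bounds hold whenever a copy is guaranteed to exist. This includes all paths with $n\ge8$ (Havet and Thomassé, 2000) and all non-directed cycles with $n\ge9$ (El Zein, 2022).

## 5 Properties of optimal search

### 5.1 The price of intransitivity

Observation 1 concerns transitive tournaments only. So Theorem 1 implies that
$$q_{\mathrm{tr}}(H)\le q(H)\le q_{\mathrm{tr}}(H)+O(n).$$
The linear term here cannot be replaced by $o(n)$:

**Proposition 1.** If $H$ is an antidirected path with $n\ge8$ vertices, then $q_{\mathrm{tr}}(H)\le n-1$ and $q(H)\ge 3n/2-2$.

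*Proof.* Let $T$ be transitive, and line its vertices up arbitrarily. For $i=1,\dots,n-1$, probe the vertices in places $i$ and $i+1$, and swap them if their arc has the wrong direction. By transitivity, a swap leaves the arc between places $i-1$ and $i$ correctly directed. This proves the first bound.

For the second, we describe an adversary that groups some of the probed arcs into couples. If a newly probed pair shares a vertex with an uncoupled arc, the adversary directs it so that the two form a directed path of length two, and couples them. Otherwise it answers arbitrarily, and leaves the new arc uncoupled.

The uncoupled arcs are disjoint, so their number $u$ is at most $n/2$. An antidirected path contains at most one arc from each couple. A correct algorithm must have probed every arc that it outputs. If it makes $q$ probes, then
$$n-1\le \frac{q-u}{2}+u\le \frac q2+\frac n4 . \qquad ∎$$

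### 5.2 Adaptivity

A *round* is a set of probes that are all chosen before any of them is answered. Almost all of the adaptivity in sort-and-splice is spent on sorting.

**Theorem 2.** Let $n\ge n_0$, and close $H$ up to a cycle if it is a path. A copy of $H$ can be found in three stages:

1. one round of $O(n)$ probes;
2. independent calls to any algorithm for directed Hamiltonian paths, on disjoint sets, with one set of size $b-15$ for each block of length $b\ge16$;
3. one round of $O(n)$ probes.

Moreover, a copy of $H$ can be found deterministically in time $O(\log n)$ on a CRCW PRAM with $O(n)$ processors.

The proof is in appendix D. Any trade-off between probes and rounds for directed paths thus carries over to all patterns, at the cost of two rounds and $O(n)$ probes.

### 5.3 The number of copies

A pattern that is cheap to find must be plentiful. It follows that the transitive tournament has the fewest copies of every pattern, up to a simply exponential factor.

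**Corollary 2.** There is a constant $C$ such that every tournament on $n\ge n_0$ vertices contains at least $C^{-n}\,n!/\prod_i b_i!$ copies of every pattern with block lengths $b_1,\dots,b_k$. The transitive tournament contains at most $n!/\prod_i b_i!$.

*Proof.* Run sort-and-splice on all $n!$ relabellings of the tournament. It has at most $2^{B(H)+O(n)}$ possible outputs. So some output occurs for at least $n!\,2^{-B(H)-O(n)}$ relabellings. Composing this output with each of these relabellings gives distinct copies. The second claim was shown in the proof of Observation 1. ∎

## 6 Concluding remarks

### 6.1 An extension

The pattern need not be connected. For a disjoint union of patterns, let $B$ be the sum of its values on the components.

**Proposition 2.** For all sufficiently large $n$, every acyclic oriented graph $H$ with $n$ vertices and maximum degree at most two can be found in every $n$-vertex tournament with at most $B(H)+O(n)$ probes.

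The proof is in appendix E. Neither hypothesis can be dropped. A transitive tournament contains no directed cycle. There are also arbitrarily large oriented trees of maximum degree three that are missing from some tournament of the same order (see Mycroft and Naia, 2018).

### 6.2 The constants

We have not tried to optimise the constants. Those supplied by Lemma 2 are enormous, so sort-and-splice is not a practical algorithm. Nor do we determine the coefficient of the linear term in $q(H)$. Proposition 1 shows that it can be larger for tournaments than for linear orders.

## Appendices

### A Proof of Lemma 2 (§4.1)

Every tournament on $2^M$ vertices contains a transitive set of size $M$ (Stearns, 1959). To find one, pick a vertex, pass to the larger of its in- and out-neighbourhoods, and repeat.

Let $K=M(M+2^M)$ and $N=K+M+2^M=(1+1/M)K$. Form $\lfloor n/N\rfloor$ disjoint *cells* of $N$ vertices, and probe every pair within a cell. We take the $i$th set from cell number $\lceil(s_1+\dots+s_i)/K\rceil$.

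This requires at most $(1-1/M)n/K+1$ cells. Since $1-1/M<1/(1+1/M)$, there are enough cells when $n$ is large. The sets assigned to any one cell have total size less than $K+M$. So when they are chosen one after another, the cell always has at least $2^M$ unused vertices, and the next set can be found among these. Each cell takes constant time. ∎

### B Proof of Lemma 3 (§4.1)

The set $Z$ has at least $29$ central vertices. So we may assign disjoint triples of central vertices, avoiding $e$ and $f$, to the members of $Y$. Each $y\in Y$ either beats two vertices of its triple or is beaten by two. Call these two its *partners*.

Number the vertices of $P$ from its start. Any $15$ consecutive inner vertices include a turn, since otherwise some block would have length at least $16$. Hence any $30$ consecutive inner vertices include both a source and a sink.

For the $i$th member $y$ of $Y$, choose a turn $x_y$ among the vertices numbered $50i+1,\dots,50i+30$. Take a source if $y$ beats its partners, and a sink otherwise. Map $x_y$ to $y$, and map the two neighbours of $x_y$ to the partners of $y$. Map the first and last vertices of $P$ to $f$ and $e$. Every arc at a vertex $x_y$ is now mapped to an arc.

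Let $P'$ be obtained from $P$ by deleting the vertices $x_y$, so that $P'$ has $|Z|$ vertices. Let $W$ be the set of vertices of $P'$ that have already been mapped. Then $|W|\le20$, and all of their images are central. It remains to extend the map to a copy of $P'$ in $Z$.

No directed path of $P'$ joins two members of $W$. Indeed, the two neighbours of a vertex $x_y$ lie in different components of $P'$, and any other two members of $W$ are more than $15$ apart.

Let $A$ be the set of vertices from which a non-trivial directed path of $P'$ leads to $W$. Let $D$ be the set of vertices to which a non-trivial directed path of $P'$ leads from $W$. By the previous paragraph and acyclicity, $A$, $W$ and $D$ are pairwise disjoint. Each member of $W$ contributes at most $30$ vertices to either set, so $|A|,|D|\le600$.

Let $R$ be the set of remaining vertices of $P'$. List $A$, then $R$, then $D$, each in a topological order. No arc enters $A$ from outside and no arc leaves $D$, so this list is a topological order of $P'-W$. Map it onto the unused vertices of $Z$, from top to bottom. Every arc of $P'-W$ is then mapped to an arc.

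The image of $A$ lies among the top $600$ vertices of $Z$, and hence above every central vertex. Likewise, the image of $D$ lies below every central vertex. Every arc of $P'$ at $W$ comes from $A$ or goes to $D$, so these arcs are also mapped to arcs. ∎

### C Proof of Lemma 4 (§4.2)

By reversing all arcs of $H$ and $T$ if necessary, we may assume that $h_s$ is a sink. Thus $h_{s-1}\to h_s\leftarrow h_{s+1}$.

Suppose that $j=1$. If $e\to f$, put $e,f$ in places $s-1,s$. If $f\to e$, put them in places $s,s+1$. Either way, we have a splice of kind (i).

Assume from now on that $j\ge2$. Call some vertices *alike for $x$* if $x$ beats all of them or is beaten by all of them.

**Claim.** There is a copy $u_s\cdots u_t$ of the joint in $S$ such that $u_s,u_{s+1}$ are alike for $e$, and $u_{t-1},u_t$ are alike for $f$.

*Proof of the claim.* Suppose that $j\in\{2,3\}$. The arcs to $e$ and $f$ divide $S$ into at most four classes. Since $j+6>4(j-1)$, some class has at least $j$ vertices. Embed the joint in that class.

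Suppose instead that $j\ge4$. List $h_{s+1},\dots,h_{t-1}$ in a topological order, and assign vertices of $S$ to them from top to bottom. Give three consecutive vertices to each of $h_{s+1}$ and $h_{t-1}$, and one to each of the others. This uses $j+2$ vertices. Any choice of representatives from the two triples gives a copy of $h_{s+1}\cdots h_{t-1}$.

Two vertices in the triple of $h_{s+1}$ are alike for $e$. Name them $u_s$ and $u_{s+1}$, in whichever order makes the arc between them correct. Choose $u_{t-1}$ and $u_t$ from the other triple in the same way, using $f$. □

Now consider $e$. If $e$ beats $u_s$ and $u_{s+1}$, then it can *extend* the copy by taking place $s-1$. Otherwise $u_{s+1}\to e$, so $e$ can *replace* $u_s$. Since $h_t$ is also a turn, the same reasoning shows that $f$ can either extend the copy by taking place $t+1$, or replace $u_t$.

These two operations can be carried out together unless $j=2$ and both are replacements. So outside that case, we have a splice of kind (i).

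In the remaining case, write $y=u_s$ and $x=u_{s+1}$. Then $x\to y$, and $f$ beats both $x$ and $y$. The joint is preceded by a straight piece, so the pattern reads
$$h_{s-2}\to h_{s-1}\to h_s\leftarrow h_{s+1}\to h_{s+2}.$$
There are three possibilities.

- If $f\to e$, put $e,f$ in places $s,s+1$. This is a splice of kind (i).
- If $e\to f$ and $f'\to x$, then $e\to f\to x\leftarrow f'$ is a copy of $h_{s-2}\cdots h_{s+1}$.
- If $e\to f$ and $x\to f'$, then $e\to f\to y\leftarrow x\to f'$ is a copy of $h_{s-2}\cdots h_{s+2}$.

The last two are splices of kind (ii). We have probed only $\{e,f\}$ and pairs that contain a vertex of $S$. There are $O(1)$ such pairs among the vertices involved, since $j\le1300$. ∎

### D Proof of Theorem 2 (§5.2)

The probes of step 1 are non-adaptive by Lemma 2, and form the first stage. The second stage finds the paths on the fillers of the straight pieces. The proof of correctness used nothing about these paths except that they are directed and Hamiltonian, so any algorithm will do.

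For each piece $Q$, let $U_Q$ be the union of $V_Q$ and the adjacent stocks. In the third stage, we probe two families of pairs.

- We probe every pair within a set $U_Q$ that does not consist of two fillers. Each $U_Q$ has $O(1)$ vertices that are not fillers, so there are $O(|Q|)$ such pairs.
- For each two consecutive pieces $Q$ and $R$, we probe every pair that could turn out to be $\{e_Q,f_R\}$. In a straight piece, each end is a guard or an end of the path on the fillers. In a zigzag piece, the ends can be fixed after the first stage. So there are $O(1)$ such pairs per joint.

This makes $O(n)$ probes. They include every pair consulted in the merges of step 2, and in steps 3 and 4.

For the parallel algorithm, we use the result of Bar-Noy and Naor (1990) that a directed Hamiltonian path in a tournament on $b$ vertices can be found in time $O(\log b)$ on a CRCW PRAM with $O(b)$ processors. This handles the second stage for all straight pieces at once.

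The partition of §4.2, the assignment to cells in appendix A and the allocation of fillers each take a bounded number of prefix computations. Each cell, joint and zigzag piece is handled by one processor in constant time.

Finally, consider a straight piece. Merging in a four-vertex path amounts to four successive searches for the first remaining vertex that a given guard beats. Each insertion is one further search of this kind. So there are $O(1)$ searches, and each takes time $O(\log n)$ with one processor per vertex. ∎

### E Proof of Proposition 2 (§6.1)

Call a component of $H$ *small* if it has fewer than $n_0$ vertices. Group the small components into pairs, leaving at most one unpaired.

To a pair $C,C'$ with $|C|\le|C'|$, allocate a transitive set $Z$ of size $|C|+|C'|-1$ and one arbitrary vertex $v$. To the unpaired component, if there is one, allocate a transitive set of its own size. These transitive sets have total size at most $(1-1/(2n_0))n+n_0$. For large $n$, Lemma 2 therefore finds them with $M=3n_0$. Allocate the remaining vertices arbitrarily to the components that are not small, and apply Theorem 1 to each of these.

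It remains to embed each pair. Since $|Z|\ge2|C|-1$, the vertex $v$ beats $|C|-1$ vertices of $Z$ or is beaten by that many. Together with $v$, these form a transitive set, which hosts $C$. The rest of $Z$ hosts $C'$. This takes $O(1)$ probes per pair. ∎

## References

Bampis, E., Manoussakis, Y., and Milis, I. (1995). NC algorithms for antidirected Hamiltonian paths and cycles in tournaments. In *Graph-Theoretic Concepts in Computer Science (WG '94)*, LNCS 903, 387–394.

Bar-Noy, A., and Naor, J. (1990). Sorting, minimal feedback sets, and Hamilton paths in tournaments. *SIAM Journal on Discrete Mathematics*, 3, 7–20.

Bou Hanna, C. (2020). Paths in tournaments, a simple proof of Rosenfeld's conjecture. arXiv:2011.14394.

Camion, P. (1959). Chemins et circuits hamiltoniens des graphes complets. *Comptes Rendus de l'Académie des Sciences*, 249, 2151–2152.

Cardinal, J., Fiorini, S., Joret, G., Jungers, R. M., and Munro, J. I. (2010). An efficient algorithm for partial order production. *SIAM Journal on Computing*, 39, 2927–2940.

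Curello, G., and Sinander, L. (2023). Agenda-manipulation in ranking. *Review of Economic Studies*, 90.

El Zein, A. (2022). Oriented Hamiltonian cycles in tournaments: a proof of Rosenfeld's conjecture. arXiv:2204.11211.

Grünbaum, B. (1971). Antidirected Hamiltonian paths in tournaments. *Journal of Combinatorial Theory B*, 11, 249–257.

Havet, F. (2000a). Finding an oriented Hamiltonian path in a tournament. *Journal of Algorithms*, 36, 253–275.

Havet, F. (2000b). Oriented Hamiltonian cycles in tournaments. *Journal of Combinatorial Theory B*, 80, 1–31.

Havet, F., and Thomassé, S. (2000). Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture. *Journal of Combinatorial Theory B*, 78, 243–273.

Hell, P., and Rosenfeld, M. (1983). The complexity of finding generalized paths in tournaments. *Journal of Algorithms*, 4, 303–309.

Mycroft, R., and Naia, T. (2018). Unavoidable trees in tournaments. *Random Structures & Algorithms*, 53, 352–385.

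Rédei, L. (1934). Ein kombinatorischer Satz. *Acta Litterarum ac Scientiarum Szeged*, 7, 39–43.

Rödl, V., Ruciński, A., and Szemerédi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. *Combinatorics, Probability and Computing*, 15, 229–251.

Rosenfeld, M. (1972). Antidirected Hamiltonian paths in tournaments. *Journal of Combinatorial Theory B*, 12, 93–99.

Rosenfeld, M. (1974). Antidirected Hamiltonian circuits in tournaments. *Journal of Combinatorial Theory B*, 16, 234–242.

Soroker, D. (1988). Fast parallel algorithms for finding Hamiltonian paths and cycles in a tournament. *Journal of Algorithms*, 9, 276–286.

Stearns, R. (1959). The voting problem. *American Mathematical Monthly*, 66, 761–763.

Thomason, A. (1986). Paths and cycles in tournaments. *Transactions of the American Mathematical Society*, 296, 167–180.

Yao, A. C. (1989). On the complexity of partial order productions. *SIAM Journal on Computing*, 18, 679–689.
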